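\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}

\newcommand{\fS}{{\mathfrak S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cK}{{\mathcal K}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}

\title[Natural Alperin-McKay correspondences]{Short constructions of natural Alperin-McKay correspondences for $2$-blocks of solvable and symmetric groups}
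\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giannelli, Murray and Tent proved that the height-zero characters of a $2$-block of a solvable or symmetric group correspond naturally to those of its Brauer correspondent, compatibly with restriction in the symmetric case. We give a short proof which relies only on textbook results. In particular, it assumes neither Isaacs' theory of fully ramified sections nor any case of the McKay conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group with Sylow $2$-subgroup $P$, and write $\Irr_{2'}(G)$ for the set of its irreducible characters of odd degree. For solvable $G$, Isaacs \cite{I73} proved the McKay conjecture at the prime $2$ by constructing a natural bijection $\Irr_{2'}(G)\to\Irr_{2'}(\norm GP)$.

The Alperin-McKay conjecture is the analogous statement for blocks. Write $\Irr_0(B)$ for the set of height-zero irreducible characters in a block $B$. The conjecture says that $|\Irr_0(B)|=|\Irr_0(b)|$, where $b$ is the Brauer correspondent of $B$ in the normalizer of a defect group. This equality is due to Okuyama and Wajima \cite{OW} for solvable groups and to Olsson \cite{Ol} for symmetric groups. Giannelli, Murray and Tent \cite{GMT} showed that for the prime $2$ it comes from a \emph{natural} bijection: one which depends on no choices, and which commutes with group isomorphisms and with Galois automorphisms. These are allowed to move the block and the defect group. In particular, a natural bijection preserves fields of values. We give simpler proofs of their two main theorems.

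\begin{teo}[{\cite[Theorem 1.1]{GMT}}]\label{A}
Let $B$ be a $2$-block of a finite solvable group $G$, with defect group $D$ and Brauer correspondent $b$ in $\norm GD$. There is a natural bijection $\chi\mapsto\chi^*$ from $\Irr_0(B)$ onto $\Irr_0(b)$.
\end{teo}

The proof in \cite{GMT} has two substantial parts. The first, which is quoted, is Isaacs' theorem on fully ramified sections \cite[Theorem 9.1]{I73}; see \cite{L1} for a later and more conceptual treatment. The second is a verification that each stage of Isaacs' bijection respects the Glauberman correspondence. We replace the second part by the congruence
\[
\chi(x)\equiv\chi^*(x)\qquad\text{for all }x\in\cent GP,
\]
taken modulo a prime over $2$. It passes through the induction unchanged and identifies the block of $\chi^*$ at once. In place of the first part we prove one lemma of linear algebra, and apply it to a multiplicity space. This treats an abelian section in a single step. No reduction to the fully ramified case is needed, and neither are good elements, conjugacy of complements or an algorithm for the values of the Weil character.

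The descent through $O^{2'2}(G)$ is that of \cite{I73}, and the reduction to maximal defect is the standard one, as in \cite{GMT,MR}. The main device in Lemma \ref{lift} is to compare determinants on the two eigenspaces of an involution. This is well known from the theory of the Weil representation, as is the trace identity \eqref{trace}; see \cite{I73}, \cite{L1}, \cite[Remark 6.6]{DP} and \cite[Section 4]{L2}.

\begin{teo}[{\cite[Theorem 1.2]{GMT}}]\label{B}
Let $B$ be a $2$-block of the symmetric group $\fS_n$, with defect group $D$ and Brauer correspondent $b$ in $N=\norm{\fS_n}D$. There is a natural bijection $\chi\mapsto\chi^*$ from $\Irr_0(B)$ onto $\Irr_0(b)$ such that $\chi^*$ is a constituent of $\chi{\downarrow_N}$.
\end{teo}

Here we keep the bijection of \cite{GMT}, which strips rim-hooks. Its justification there rests on results from \cite{Be}, \cite{G} and \cite{GKNT}, above all on Giannelli's theorem \cite[Theorem 1.1]{G} that a hook character of $\fS_{2^k}$ has a unique linear constituent on a Sylow $2$-subgroup. We do not need uniqueness. A hook character is an exterior power, and this displays a suitable constituent as a product of determinants. The remaining ingredients are proved in a few lines each.

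\section{Solvable groups}

Fix a maximal ideal containing $2$ in the ring of algebraic integers. We write $\equiv$ for congruence modulo this ideal and $F$ for the residue field. The central character $\lambda_B:{\bf Z}(FG)\to F$ of a $2$-block $B$ sends the sum of the class $\cK$ of $x$ to the residue of $|\cK|\chi(x)/\chi(1)$, for any $\chi\in\Irr(B)$. Stabilizers are denoted by subscripts. We use the following standard theorems.

\smallskip\noindent\emph{Brauer} \cite[Chapter 4]{Nav}. Let $D$ be a $2$-subgroup of $G$ and $b$ a block of $\norm GD$. Then $b^G$ is defined and has central character $\lambda_b\circ\Br_D$, where $\Br_D$ deletes the terms outside $\cent GD$. The map $b\mapsto b^G$ is a bijection between the blocks with defect group $D$. Block induction is transitive.

\smallskip\noindent\emph{Fong and Reynolds} \cite[Theorems 9.14 and 10.20]{Nav}. Let $M\unlhd G$ have odd order and let $\theta\in\Irr(M)$. Block induction is a bijection $B_\theta\mapsto B$ from the blocks of $G_\theta$ over $\theta$ to those of $G$ over $\theta$. A defect group of $B_\theta$ is one of $B$, and induction is a height-preserving bijection $\Irr(B_\theta)\to\Irr(B)$. If $G$ is solvable, $M=O_{2'}(G)$ and $G_\theta=G$, then $B$ has maximal defect.

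\smallskip\noindent\emph{Glauberman} \cite[Theorem 13.1]{Is}. Let a $2$-group $D$ act on a group $M$ of odd order. For $D$-invariant $\theta\in\Irr(M)$, exactly one constituent $\eta$ of $\theta{\downarrow_{\cent MD}}$ has odd multiplicity, and $\theta\mapsto\eta$ is a bijection onto $\Irr(\cent MD)$.

\smallskip\noindent\emph{Clifford} \cite{Cl}, \cite[Chapter 11]{Is}. Let $K\unlhd G$ and let the module $V$ afford a $G$-invariant $\theta\in\Irr(K)$. The action of $K$ extends to a projective representation $\cP:G\to\GL(V)$ with $\cP(xy)=\cP(x)\cP(y)$ whenever $x$ or $y$ lies in $K$. We say that $\cP$ is \emph{associated} with $\theta$. It is unique up to a scalar function on $G/K$, and its factor set $\alpha$ is defined on $G/K$. The map $\cR\mapsto\tr(\cP\otimes\cR)$ is a bijection from the similarity classes of irreducible projective representations of $G/K$ with factor set $\alpha^{-1}$ onto $\Irr(G\,|\,\theta)$.

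\medskip
We construct the bijection of Theorem \ref{A} by induction on $|G|$, and begin by reducing to blocks of maximal defect. Suppose that $D\notin\Syl_2(G)$. Put $N=\norm GD$ and $M=O_{2'}(G)$. Among the conjugate characters of $M$ under $B$, choose $\theta$ so that $D$ is a defect group of $B_\theta$. As the defect groups of $B_\theta$ are conjugate in $T=G_\theta$, this determines $\theta$ up to $N$-conjugacy. Since $B$ does not have maximal defect, $T<G$. So we already have a natural bijection $\psi\mapsto\psi^*$ from $\Irr_0(B_\theta)$ onto $\Irr_0(c)$, where $c$ is the Brauer correspondent of $B_\theta$ in $N\cap T$.

Let $\eta\in\Irr(\cent MD)$ be the Glauberman correspondent of $\theta$, so that $N_\eta=N\cap T$. The idempotent of $\theta$ in $FM$ is $e_\theta=\sum_{m\in M}\theta(m^{-1})m$, because $|M|$ is odd. Since $\theta\equiv\eta$ on $\cent MD$, we have $\Br_D(e_\theta)=e_\eta$. Hence $\lambda_c(e_\eta)=\lambda_{B_\theta}(e_\theta)=1$, and $c$ lies over $\eta$. By the Fong-Reynolds theorem, $c^N$ has defect group $D$ and induction is a bijection $\Irr_0(c)\to\Irr_0(c^N)$. Moreover $(c^N)^G=(c^T)^G=B$, so $c^N=b$. Therefore
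\[
(\psi{\uparrow^G})^*:=\psi^*{\uparrow^N}
\]
defines a bijection $\Irr_0(B)\to\Irr_0(b)$. Conjugating $\theta$ by an element of $N$ conjugates $\psi$ and $\psi^*$ by that element, and leaves the induced characters unchanged. So this bijection is independent of $\theta$, and it inherits naturality from $\psi\mapsto\psi^*$.

It remains to treat maximal defect, which is done in Theorem \ref{max}. We need two lemmas.

\begin{lemma}\label{fix}
Let a finite $2$-group $P$ act on an abelian group $A$ of odd order, with $\cent AP=1$. If $A\rtimes P$ acts on a set on which $A$ is transitive, then $P$ has exactly one fixed point.
\end{lemma}

\begin{proof}
The set has odd size, so $P$ fixes a point $\omega$. The set is then $P$-isomorphic to $A/A_\omega$, and $\cent{A/A_\omega}P=1$ by coprime action.
\end{proof}

\begin{lemma}\label{lift}
Let $W\neq0$ be a finite-dimensional complex vector space and let $E$, $Q$, $X$ be finite subgroups of $\PGL(W)$. Assume that
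\begin{enumerate}
\item $E$ is abelian of odd order and is irreducible on $W$;
\item $Q$ is a $2$-group normalizing $E$, and $\cent EQ=1$;
\item $X$ normalizes $E$ and $Q$.
\end{enumerate}
Then the inclusion of $X$ lifts to a homomorphism $\sigma:X\to\GL(W)$, determined by $E$ and $Q$ without choices, such that $\tr\sigma(t)\equiv1$ for all $t\in X$.
\end{lemma}

\begin{proof}
Let $u_x\in\GL(W)$ represent $x\in E$. The $u_x$ span $\End(W)$, by Burnside's theorem. Under conjugation, $E$ acts on the line $\C u_x$ by a linear character. The resulting homomorphism $E\to\Irr(E)$ is injective, by Schur's lemma. Hence
\[
\End(W)=\bigoplus_{x\in E}\C u_x,
\]
and these are the only $E$-invariant lines. In particular $E$ is its own centralizer in $\PGL(W)$. Also, if $g\in\GL(W)$ normalizes $E$ and $\cent Eg=1$, then conjugation by $g$ permutes the lines and fixes only the line of scalars. Taking its trace on $\End(W)$ gives
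\begin{equation}\label{trace}
\tr(g)\tr(g^{-1})=1.
\end{equation}

Write $E$ as a direct product of cyclic groups of orders $n_i$, and represent their generators by elements $v_i$ with $v_i^{n_i}=1$. These relations, together with the relations $v_iv_j=c_{ij}v_jv_i$ for suitable scalars $c_{ij}$, define an algebra of dimension at most $|E|$. So they are a presentation of $\End(W)$. The $v_i^{-1}$ satisfy the same relations, and all automorphisms of $\End(W)$ are inner. Thus some element of $\PGL(W)$ inverts $E$.

The elements inverting $E$ form a coset of $E$. By Lemma \ref{fix}, exactly one of them, say $z$, centralizes $Q$. Then $z^2\in\cent EQ=1$, and $X$ centralizes $z$ by uniqueness. By \eqref{trace}, the two representatives of $z$ with square $1$ have traces $1$ and $-1$. Let $s$ be the one of trace $1$. Its eigenspaces satisfy
\[
\dim W^+-\dim W^-=1.
\]
If $g$ represents an element of $X$, then $gsg^{-1}$ is a multiple of $s$ of trace $1$, so it equals $s$. We may therefore define
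\[
\delta(g)=\det(g|_{W^+})/\det(g|_{W^-}).
\]
This is multiplicative, and $\delta(ag)=a\,\delta(g)$ for $a\in\C^\times$. So each $t\in X$ has a unique representative $\sigma(t)$ with $\delta(\sigma(t))=1$, and $\sigma$ is a homomorphism.

Let $\Psi^\pm$ be the character of $X$ on $W^\pm$ and put $\Delta=\Psi^+-\Psi^-$, so that $\Delta(t)=\tr(s\sigma(t))$. If $t$ has odd order, then $z$ is a power of $zt$. Hence $\cent E{zt}=1$, and $|\Delta(t)|=1$ by \eqref{trace}. On a subgroup of odd order, $\Delta$ is thus a virtual character of norm $1$ and degree $1$. So there it is a linear character, equal to $\det\Psi^+/\det\Psi^-=1$. For any $t\in X$, with $2'$-part $t'$, we conclude that $\tr\sigma(t)\equiv\tr\sigma(t')\equiv\Delta(t')=1$.
\end{proof}

\begin{proposition}\label{step}
Let $G$ be a finite group, $P\in\Syl_2(G)$ and $N=\norm GP$. Let $L\leq K$ be normal subgroups of $G$ such that $K/L$ is abelian of odd order, $\cent{K/L}P=1$ and $G=KN$. Put $H=LN$. Then $K\cap H=L$, and there is a bijection $\chi\mapsto\hat\chi$ from $\Irr_{2'}(G)$ onto $\Irr_{2'}(H)$, natural in $(G,K,L,P)$, such that $\chi(x)\equiv\hat\chi(x)$ for all $x\in\cent GP$.
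\end{proposition}

\begin{proof}
As $[K\cap N,P]\leq K\cap P\leq L$, we have $K\cap N\leq L$, and so $K\cap H=L$.

\medskip\noindent\textbf{Step 1.} \emph{The $P$-invariant characters of $K$ and $L$ correspond.}

\smallskip
The group $K/L$ is transitive on the characters of $L$ under a given $\theta\in\Irr(K)$. The group $\Irr(K/L)$ is transitive on the characters of $K$ over a given $\varphi\in\Irr(L)$, because $\theta{\downarrow_L}{\uparrow^K}=\sum_{\mu\in\Irr(K/L)}\mu\theta$. In both groups $P$ fixes only the identity. By Lemma \ref{fix}, lying over is a bijection $\theta\leftrightarrow\varphi$ between the $P$-invariant members of $\Irr(K)$ and of $\Irr(L)$. Since $PL\unlhd H$, the group $H$ acts on both sets, and it respects the bijection.

A character in $\Irr_{2'}(G)$ lies over an odd number of characters of $K$. One of them is therefore $P$-invariant, and they form an $H$-orbit since $G=KH$. The same holds for $\Irr_{2'}(H)$ and $L$. So it suffices to construct, for each pair $\theta\leftrightarrow\varphi$, a natural bijection $\Irr(G\,|\,\theta)\to\Irr(H\,|\,\varphi)$ satisfying the congruence. Indeed, naturality shows that $H$-conjugate pairs give the same map, and the congruence at $x=1$ shows that odd degrees correspond.

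\medskip\noindent\textbf{Step 2.} \emph{Construction of the bijection.}

\smallskip
Put $T=H_\theta=H_\varphi$. Then $G_\theta=KT$, and we identify $KT/K$ with $T/L$. Let $V$ afford $\theta$ and let $Y$ afford $\varphi$. Take associated projective representations $\cP$ of $KT$ on $V$ and $\cQ$ of $K_\varphi T$ on $Y$. Then
\[
\rho(g)w=\cP(g)\,w\,\cQ(g)^{-1}
\]
defines a projective representation of $K_\varphi T/L$ on $W=\Hom_L(Y,V)$. The induced homomorphism to $\PGL(W)$ does not depend on $\cP$ or $\cQ$. Evaluation identifies $W\otimes Y$ with the $\varphi$-homogeneous component $V_\varphi$ of $V$, and
\begin{equation}\label{tensor}
\cP(g)|_{V_\varphi}=\rho(g)\otimes\cQ(g)\qquad(g\in K_\varphi T).
\end{equation}

Let $E$, $Q$ and $X$ be the images of $K_\varphi$, $P$ and $T$ in $\PGL(W)$. By Clifford's theorem $K_\varphi$ is irreducible on $V_\varphi$, so $E$ is irreducible on $W$. As $E$ is a $P$-invariant section of $K/L$, it is abelian of odd order and $\cent EQ=1$. Finally $T$ normalizes $K_\varphi$ and $PL$. So Lemma \ref{lift} gives a representation $\sigma$, which we inflate to $T$.

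There is a unique rescaling of $\cQ|_T$ by a function on $T/L$ after which $\rho|_T=\sigma$. We make this rescaling. As $\sigma$ is a homomorphism, $\cP$ and $\cQ|_T$ now have the same factor set $\alpha$ on $T/L$. By Clifford theory, the characters
\[
\chi=\tr(\cP\otimes\cR){\uparrow_{KT}^G}\qquad\text{and}\qquad
\hat\chi=\tr(\cQ|_T\otimes\cR){\uparrow_T^H}
\]
run once through $\Irr(G\,|\,\theta)$ and $\Irr(H\,|\,\varphi)$ as $\cR$ runs through the irreducible projective representations of $T/L$ with factor set $\alpha^{-1}$, up to similarity. This is our bijection.

If $\cP$ is multiplied by a scalar function $\mu$, then $\cQ|_T$ is multiplied by $\mu$ and $\cR$ by $\mu^{-1}$, so the bijection does not change. As $V$ and $Y$ are unique up to isomorphism, it depends on no choices. A group isomorphism, or a field automorphism of $\C$ applied to matrix entries, carries all the objects used here and in the definition of $\sigma$ to the corresponding objects for the image of $(\theta,\varphi)$. So the bijection is natural.

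\medskip\noindent\textbf{Final Step.} \emph{The congruence.}

\smallskip
Let $U$ afford $\chi$, with homogeneous components $U_\xi$ for $\xi\in\Irr(L)$. For $x\in\cent GP$ we have
\[
\chi(x)=\sum_{\xi^x=\xi}\tr(x|_{U_\xi}).
\]
The summands are constant on $P$-orbits, so modulo $2$ only the $P$-invariant $\xi$ contribute. By Step 1, the $P$-invariant constituents of $\chi{\downarrow_L}$ are the $H$-conjugates of $\varphi$. The sum of their components is the $H$-module induced from the $T$-module $U_\varphi$.

Again by Step 1, $\theta$ is the only constituent of $\chi{\downarrow_K}$ over $\varphi$. So $U_\varphi$ lies in the $\theta$-homogeneous component of $U$, on which $KT$ acts by $\cP\otimes\cR$. By \eqref{tensor}, $T$ acts on $U_\varphi$ by $\sigma\otimes\cQ|_T\otimes\cR$. Since $\tr\sigma\equiv1$ on $T$, we obtain
\[
\chi(x)\equiv\big(\tr\sigma\cdot\tr(\cQ|_T\otimes\cR)\big){\uparrow^H}(x)\equiv\hat\chi(x).\qedhere
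\]
\end{proof}

The next theorem completes the proof of Theorem \ref{A}.

\begin{teo}\label{max}
Let $G$ be a finite solvable group, $P\in\Syl_2(G)$ and $N=\norm GP$. There is a natural bijection $\chi\mapsto\chi^*$ from $\Irr_{2'}(G)$ onto $\Irr_{2'}(N)$ such that $\chi(x)\equiv\chi^*(x)$ for all $x\in\cent GP$. It maps $\Irr_0(B)$ onto $\Irr_0(b)$ whenever $B$ has defect group $P$ and Brauer correspondent $b$.
\end{teo}

\begin{proof}
Let $K=O^2(O^{2'}(G))$ and $L=K'$. Then $KP=O^{2'}(G)$, and $G=KN$ by the Frattini argument. If $K=1$ we take the identity map. Otherwise $L<K$. The abelian group $K/L$ has odd order, as $O^2(K)=K$. Since $KP$ has no nontrivial quotient of odd order, $[K/L,P]=K/L$, and hence $\cent{K/L}P=1$. So Proposition \ref{step} applies, with $N\leq H<G$, and we define $\chi^*=(\hat\chi)^*$ by induction. The congruence is inherited, and so is naturality, because $K$ and $L$ are defined canonically.

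Suppose that $\chi$ lies in the block $B$ and $\chi^*$ in the block $c$. Both characters have odd degree, so both blocks have defect group $P$. Let $\cK$ be a class of $G$, with sum $\cK^+$. Counting $P$-orbits on $\cK$, we get the following equalities in $F$:
\[
\lambda_B(\cK^+)=\sum_{x\in\cK}\chi(x)=\sum_{x\in\cK\cap\cent GP}\chi(x)
=\sum_{x\in\cK\cap\cent GP}\chi^*(x)=\lambda_c(\Br_P(\cK^+)).
\]
Thus $c^G=B$. In a block of maximal defect the characters of height zero are those of odd degree, so the last assertion follows from Brauer's bijection.
\end{proof}

\section{Symmetric groups}

We prove Theorem \ref{B} by labelling both sets of characters with sequences of leg-lengths.

\subsection{Notation and background}
The facts recalled here are in \cite[Chapters 2, 4 and 6]{JK}; see also \cite{Ol} for the Brauer correspondent.

Let $\chi^\lambda$ be the irreducible character labelled by the partition $\lambda$, and let $\lambda_{(e)}$ be the $e$-core of $\lambda$. Removing an $e$ rim-hook does not change the $d$-core if $d$ divides $e$. Exactly $(|\lambda|-|\lambda_{(e)}|)/e$ hook-lengths of $\lambda$ are divisible by $e$. Put $\beta(\lambda)=\{\lambda_i-i\mid i\geq1\}$. Adding an $e$ rim-hook to $\lambda$ amounts to replacing some $x\in\beta(\lambda)$ by $x+e\notin\beta(\lambda)$, and the leg-length is the number of elements of $\beta(\lambda)$ strictly between $x$ and $x+e$.

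By the Littlewood-Richardson rule, $\chi^\nu\times\chi^\mu$ occurs in the restriction of $\chi^\lambda$ to $\fS_{|\nu|}\times\fS_{|\mu|}$ if $\lambda\backslash\mu$ has a semistandard filling of type $\nu$ whose rows, read from right to left and from the top down, form a lattice word. The hook character $\chi^{(e-\ell,1^\ell)}$ is afforded by $\Lambda^\ell V$, where $\C\oplus V$ is the natural permutation module of $\fS_e$ \cite[Exercise 4.6]{FH}.

Each $2$-block of $\fS_n$ has the form $B(\kappa,w)$, where $\kappa$ is a $2$-core and $n=|\kappa|+2w$. It consists of the partitions of $n$ with $2$-core $\kappa$. Write $2w=e_1+\dots+e_t$, where $e_1>\dots>e_t$ are powers of $2$, and let $P_e\in\Syl_2(\fS_e)$. A defect group and its normalizer are
\[
D=P_{e_1}\times\dots\times P_{e_t},\qquad N=D\times\fS_{|\kappa|}.
\]
The Brauer correspondent $b$ consists of the characters $\psi\times\chi^\kappa$ with $\psi\in\Irr(D)$. Those of height zero are the ones with $\psi$ in the group $\Lin(D)$ of linear characters.

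\subsection{The Alperin-McKay bijection for $\fS_n$}
The first lemma is known, and we include a short proof. The height computation goes back to Macdonald \cite{Mac} and Olsson \cite{Ol}. The count of rim-hooks is a special case of \cite[Theorem 1.1]{Be}, and the last assertion is \cite[Lemma 4.1]{GKNT}.

\begin{lemma}\label{strip}
Let $w>0$ and $e=e_1$. Each $\lambda$ of height zero in $B(\kappa,w)$ is obtained from $\mu=\lambda_{(e)}$ by adding one $e$ rim-hook, of leg-length $\ell$ say. The map $\chi^\lambda\mapsto(\ell,\chi^\mu)$ is a bijection
\[
\Irr_0(B(\kappa,w))\longrightarrow\{0,\dots,e-1\}\times\Irr_0(B(\kappa,w-e/2)),
\]
and $\chi^{(e-\ell,1^\ell)}\times\chi^\mu$ is a constituent of $\chi^\lambda{\downarrow_{\fS_e\times\fS_{n-e}}}$.
\end{lemma}

\begin{proof}
By the hook-length formula, the height of any $\lambda\in B(\kappa,w)$ is
\[
\sum_{j\geq1}\left(\left\lfloor\frac{2w}{2^j}\right\rfloor-\frac{n-|\lambda_{(2^j)}|}{2^j}\right)
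=\sum_{j\geq1}\left\lfloor\frac{|\lambda_{(2^j)}|-|\kappa|}{2^j}\right\rfloor.
\]
The terms on the right are non-negative. They vanish for $2^j>e$, and for $2^j\leq e$ they are the same for $\lambda$ and $\lambda_{(e)}$. So these two partitions have the same height. If $\lambda=\lambda_{(e)}$, the term with $2^j=e$ is $1$. Otherwise they differ by just one $e$ rim-hook, since $2w<2e$.

Conversely, any $\mu\in B(\kappa,w-e/2)$ is an $e$-core, since $2w-e<e$. So $\beta(\mu)$ is a union of progressions $\{x_i,x_i-e,x_i-2e,\dots\}$, one in each class modulo $e$, with $x_0>\dots>x_{e-1}$. The ways to add an $e$ rim-hook are the moves $x_\ell\mapsto x_\ell+e$. The $i$th progression has one element strictly between $x_\ell$ and $x_\ell+e$ if $i<\ell$, and none otherwise. So this move has leg-length $\ell$, and our map is bijective.

Finally, put $i$ in the last node of the $i$th row of the rim-hook, for $1\leq i\leq\ell+1$, and put $1$ in its other nodes. This is a Littlewood-Richardson filling of type $(e-\ell,1^\ell)$.
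\end{proof}

Now let $e=2^k$. The group $P_e$ is the automorphism group of a complete binary tree whose leaves are the $e$ letters. Let $\Omega_j$ be the set of $2^j$ vertices at depth $j$. As $P_e$ contains an $e$-cycle, $\Omega_j$ gives the only $P_e$-invariant partition of the letters into $2^j$ parts, so the tree is determined by $P_e$. The surjections $\Omega_{j+1}\to\Omega_j$ give decompositions of permutation modules
\[
\C\Omega_{j+1}\cong\C\Omega_j\oplus V_j,\qquad\dim V_j=2^j\qquad(0\leq j<k).
\]
For $0\leq\ell<e$, with binary expansion $\ell=\sum_{j\in J}2^j$, define
\[
\phi_{e,\ell}=\prod_{j\in J}\det V_j\in\Lin(P_e).
\]

\begin{lemma}\label{wedge}
The map $\ell\mapsto\phi_{e,\ell}$ is a bijection $\{0,\dots,e-1\}\to\Lin(P_e)$, and $\phi_{e,\ell}$ is a constituent of $\chi^{(e-\ell,1^\ell)}{\downarrow_{P_e}}$.
\end{lemma}

\begin{proof}
The group $P_e$ is generated by involutions $g_1,\dots,g_k$, where $g_i$ swaps the two subtrees below one vertex of depth $i-1$. Let $\varepsilon_j$ be the sign of the action on $\Omega_j$. Then $\varepsilon_j(g_i)=-1$ if and only if $i=j$. So $\Lin(P_e)$ is an elementary abelian $2$-group with basis $\varepsilon_1,\dots,\varepsilon_k$. As $\varepsilon_0=1$, the characters $\det V_j=\varepsilon_j\varepsilon_{j+1}$ form another basis. This proves the first assertion.

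For the second, $V{\downarrow_{P_e}}\cong V_0\oplus\dots\oplus V_{k-1}$ has the submodule $\bigoplus_{j\in J}V_j$ of dimension $\ell$. Its top exterior power is a line in $\Lambda^\ell V$ affording $\phi_{e,\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\chi=\chi^\lambda$ have height zero in $B=B(\kappa,w)$. Remove rim-hooks of lengths $e_1,\dots,e_t$ from $\lambda$ in turn, as in Lemma \ref{strip}, and let $\ell_1,\dots,\ell_t$ be their leg-lengths. Set
\[
\chi^*=\phi_{e_1,\ell_1}\times\dots\times\phi_{e_t,\ell_t}\times\chi^\kappa.
\]
The sequences with $0\leq\ell_i<e_i$ parametrize $\Irr_0(B)$ by Lemma \ref{strip}, and $\Irr_0(b)$ by Lemma \ref{wedge}. So $\chi\mapsto\chi^*$ is a bijection. By Lemma \ref{strip}, the restriction of $\chi$ to $\fS_{e_1}\times\dots\times\fS_{e_t}\times\fS_{|\kappa|}$ contains
\[
\chi^{(e_1-\ell_1,1^{\ell_1})}\times\dots\times\chi^{(e_t-\ell_t,1^{\ell_t})}\times\chi^\kappa,
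\]
and by Lemma \ref{wedge} the restriction of this character to $N$ contains $\chi^*$.

The nontrivial orbits of $D$ have distinct sizes, so the bijection depends only on the permutation group $D$. In particular it commutes with inner automorphisms. The outer automorphisms of $\fS_6$ are dealt with in Example \ref{six}. All the characters concerned are rational-valued, so Galois automorphisms fix them.
\end{proof}

\begin{example}\label{six}
The only $2$-block of $\fS_6$ of positive defect is the principal block. Here $D$ is generated by $x=(12)$, $y=(13)(24)(56)$ and $z=(56)$, and the bijection is as follows.
\[
\begin{array}{c|cccc|cc|cc}
\lambda&(6)&(4,2)&(2^2,1^2)&(1^6)&(5,1)&(2^3)&(3^2)&(2,1^4)\\ \hline
\ell_1,\ell_2&0,0&1,1&2,0&3,1&0,1&2,1&1,0&3,0\\
\chi^*(x)&+&+&-&-&+&-&+&-\\
\chi^*(y)&+&+&-&-&-&+&-&+\\
\chi^*(z)&+&-&+&-&-&-&+&+
\end{array}
\]
An outer automorphism normalizing $D$ exchanges transpositions with triple transpositions. So, modulo $D'$, it swaps $x$ and $y$ and fixes $z$. It also fixes the first four characters $\chi^\lambda$ and swaps the members of each remaining pair. Hence it commutes with the bijection.
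\end{example}

We close by comparing with earlier work. By \cite[Theorem 1.1]{G}, $\phi_{e,\ell}$ is in fact the only linear constituent of $\chi^{(e-\ell,1^\ell)}{\downarrow_{P_e}}$, so our bijection is the one in \cite{GMT}. Giannelli and Volpato \cite{GV} described this constituent in terms of the binary digits of $\ell$, by an induction which starts from that theorem. They also recorded that $V{\downarrow_{P_e}}$ has summands of dimensions $1,2,\dots,2^{k-1}$.

\end{document}
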